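\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\RR{\mathbb{R}}
\newcommand\II{\mathcal{I}}
\newcommand\TT{\mathcal{T}}
\newcommand\MM{\mathcal{M}}
\newcommand\LL{\mathcal{L}}
\newcommand\ZZ{\mathcal{Z}}
\newcommand\EE{\mathcal{E}}
\newcommand\HH{\mathcal{H}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[The H\"older spectrum for smooth coefficients]{The pointwise H\"older spectrum of nonlinear self-similar functions with arbitrary smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

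\begin{abstract}
We compute the pointwise H\"older spectrum of the bounded solution of $\phi(S_kx)=d_k(x)\phi(x)+g_k(x)$, $k=1,\dots,r$, where the contractions $S_k$ tile $[0,1]$, $|d_k|<1$, and all data are $C^\infty$. The branches may be nonlinear and of either orientation, the $d_k$ may have arbitrary zero sets, and $\phi$ may be discontinuous. For analytic $d_k$, the spectrum is a Legendre transform, possibly extended on the left by a line segment. For general smooth $d_k$ it need not be concave, and the formula involves the Hausdorff content of the sets through which orbits can approach the endpoints of basic intervals. We also obtain an exact expression for the H\"older exponent at each point. These results extend a theorem of Allaart, which concerns increasing affine $S_k$, constant $d_k$ and affine $g_k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a bounded measurable function on $I:=[0,1]$. Its {\em pointwise H\"older exponent} $\alpha_f(\xi)$ at $\xi\in I$ is the supremum of those $\alpha\geq0$ for which some polynomial $P$ and some constant $C$ satisfy
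\[
|f(x)-P(x)|\leq C|x-\xi|^\alpha\qquad\text{for almost every }x\in I.
\]
For continuous $f$ this is the usual notion. We identify functions that agree almost everywhere, and {\em smooth} means $C^\infty$.

Fix $r\geq2$ and points $0=x_0<x_1<\dots<x_r=1$. For $k=1,\dots,r$, let $S_k$ be a smooth map of $I$ onto $[x_{k-1},x_k]$ with $0<|S_k'|<1$, and let $d_k,g_k:I\to\RR$ be smooth with $|d_k|<1$. By the contraction principle, exactly one $\phi\in L^\infty(I)$ satisfies
\begin{equation}\label{eq:fe}
\phi(S_kx)=d_k(x)\phi(x)+g_k(x),\qquad k=1,\dots,r.
\end{equation}
We determine, with no further hypothesis, its {\em pointwise H\"older spectrum}
\[
D(\alpha):=\dim_HE_\phi(\alpha),\qquad E_\phi(\alpha):=\{\xi\in I:\alpha_\phi(\xi)=\alpha\},\qquad 0\leq\alpha\leq\infty.
\]
Our convention is that $\dim_H\emptyset=0$.

Allaart \cite[Theorem 1.4]{A20} treated the case where the $S_k$ are increasing and affine, the $d_k$ are constant, the $g_k$ are affine and $\phi$ is continuous. There $D$ is either the Legendre transform predicted by the multifractal formalism, or that transform joined to the point $(1,0)$ by a line segment. We show that a dichotomy of this kind persists for all analytic $d_k$, although the segment may start elsewhere. For general smooth $d_k$ the dichotomy is false, and we give the formula that replaces it.

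\subsection{Examples}

On $(x_{k-1},x_k)$ put $T:=S_k^{-1}$, $d:=d_k\circ T$ and $g:=g_k\circ T$. Then
\[
\phi(x)=\sum_{n=0}^\infty d(x)\,d(Tx)\cdots d(T^{n-1}x)\,g(T^nx).
\]

\begin{example}
Affine data with constant $d_k$ produce the functions of Takagi, Riesz--Nagy and Okamoto; see \cite{A20,Dubuc}. Nonconstant $d_k$ produce fractal interpolation functions with variable vertical scaling. As soon as one $d_k$ changes sign, the potential $\log|d|$ is unbounded.
\end{example}

\begin{example}
Let $Tx=2x\bmod1$ and let $d$ be constant. Then $g(x)=\cos2\pi x$ gives a Weierstrass function, and $g(x)=x-\frac12$ gives a function of L\'evy, which jumps at the dyadic rationals.
\end{example}

\subsection{The main result}

Write $\|f\|_J$ for the essential supremum of $|f|$ on $J$, $\|f\|:=\|f\|_I$, and $B(x,\delta):=[x-\delta,x+\delta]\cap I$. For a word $w=k_1\dots k_n$ of length $|w|=n\geq0$, let $S_w:=S_{k_1}\circ\dots\circ S_{k_n}$. The {\em basic interval} $I_w:=S_w(I)$ has length $a_w$. Iteration of \eqref{eq:fe} gives
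\begin{equation}\label{eq:iter}
\phi\circ S_w=d_w\phi+g_w,
\end{equation}
where $d_{vw}=(d_v\circ S_w)d_w$ and $g_{vw}=(d_v\circ S_w)g_w+g_v\circ S_w$. Let $\TT$ be the countable set of endpoints of basic intervals. A point $\xi\notin\TT$ lies in $I_w$ for exactly one word $w=:\xi|n$ of each length $n$; these words are the {\em prefixes} of $\xi$. Put
\[
\gamma(\xi):=\liminf_{n\to\infty}\frac{\log\|d_{\xi|n}\|}{\log a_{\xi|n}}\in(0,\infty].
\]

The zeros of the $d_k$ can break the dynamics into pieces. For $z\in I$, let
\[
O(z):=\overline{\{S_w(z):d_w(z)\neq0\}}.
\]
A {\em class} is an equivalence class of the relation $O(y)=O(z)$. The {\em core} of a class $A$ is
\[
A^\circ:=\{\xi\notin\TT:\ \gamma(\xi)<\infty\text{ and }T^n\xi\in A\text{ for all }n\geq0\}.
\]
Let $K$ be the closed set of points near which $\phi$ is not smooth. By \eqref{eq:iter}, $z\in K$ implies $O(z)\subset K$. Thus a class that meets $K$ is contained in $K$.

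Let $\MM$ be the set of non-atomic ergodic $T$-invariant probability measures $\mu$ with $\int\log|d|\,d\mu>-\infty$. With $h(\mu)$ denoting entropy, set
\[
\chi(\mu):=\int\log|T'|\,d\mu,\qquad\dim\mu:=\frac{h(\mu)}{\chi(\mu)},\qquad\alpha(\mu):=\frac{-\int\log|d|\,d\mu}{\chi(\mu)}.
\]
We call a class $A$ {\em essential} if $A\subset K$ and $\mu(A)=1$ for some $\mu\in\MM$. For such a class, define
\begin{gather*}
\beta_A(q):=\sup\{\dim\mu-q\alpha(\mu):\mu\in\MM,\ \mu(A)=1\},\\
\beta_A^*(\alpha):=\inf_{q\in\RR}\{\alpha q+\beta_A(q)\}.
\end{gather*}
The function $\beta_A$ is convex, and it is finite for $q\geq0$.

A singularity of $\phi$ at $y\in\TT$ lowers the exponent of points whose orbits come very close to $y$. To measure how much room there is for such orbits, let $\HH^s_\infty$ denote $s$-dimensional Hausdorff content, and put
\begin{gather*}
\omega_A(y,s):=\liminf_{\delta\to0}\frac{\log\HH^s_\infty(A^\circ\cap B(y,\delta))}{\log\delta}\in[s,\infty],\\
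Q_A(\alpha,s):=\inf\left\{\frac{\omega_A(y,s)}{\alpha-\alpha_\phi(y)}:\ y\in A\cap\TT,\ \alpha_\phi(y)<\alpha\right\}\in(0,\infty]
\end{gather*}
for $s>0$, with $\inf\emptyset=\infty$. The exponents $\alpha_\phi(y)$, $y\in\TT$, are described in Lemma \ref{lem:junction}. Finally, let
\[
D_A(\alpha):=\inf\{s>0:\ \alpha q+\beta_A(q)<s\text{ for some real }q<Q_A(\alpha,s)\}.
\]

\begin{theorem}\label{thm:main}
Let $\phi$ be the solution of \eqref{eq:fe}.
\begin{enumerate}[(a)]
\item There are at most countably many essential classes, and
\[
D(\alpha)=\sup_{A\ \mathrm{essential}}D_A(\alpha)\qquad\text{for every }\alpha\in[0,\infty),
\]
where an empty supremum is $0$.
\item If $\phi$ is not smooth and $\inf_{|w|\geq1}\|d_w\|^{1/|w|}>0$, then $E_\phi(\infty)=\emptyset$. In all other cases $D(\infty)=1$.
\end{enumerate}
\end{theorem}

The formula simplifies when the zeros have finite order. Let $\II_+:=\{k:d_k\not\equiv0\}$, and let $X$ be the attractor of $\{S_k:k\in\II_+\}$. Define $\beta$ and $\beta^*$ as above, but with the supremum taken over all of $\MM$. Put
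\[
\alpha_{\min}:=\inf_{\mu\in\MM}\alpha(\mu),\qquad\kappa:=\inf\{\alpha_\phi(y):y\in\TT,\ O(y)=X\}.
\]

\begin{theorem}\label{thm:tame}
Suppose that $\phi$ is not smooth, that $\#\II_+\geq2$, and that for $k\in\II_+$ every zero of $d_k$ has finite order. (The last condition holds if the $d_k$ are real analytic on $I$.)
\begin{enumerate}[(a)]
\item If $\kappa\geq\alpha_{\min}$, then $D(\alpha)=\max\{0,\beta^*(\alpha)\}$ for all $\alpha\in[0,\infty)$.
\item If $\kappa<\alpha_{\min}$, let $\sigma$ be the unique positive solution of $\beta(\sigma)=-\kappa\sigma$, and let $\alpha_0:=-\beta'(\sigma+)$. Then
\[
D(\alpha)=\begin{cases}
0&\text{if }0\leq\alpha\leq\kappa,\\
\sigma(\alpha-\kappa)&\text{if }\kappa\leq\alpha\leq\alpha_0,\\
\max\{0,\beta^*(\alpha)\}&\text{if }\alpha_0\leq\alpha<\infty.
\end{cases}
\]
\item If no $d_k$ with $k\in\II_+$ has a zero, then $\kappa=\inf\{\alpha_\phi(x_k):x_k\in X\}$, and $\beta(q)$ is the number $t$ for which $q\log|d|-t\log|T'|$ has zero pressure on the full shift over $\II_+$.
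\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:affine}
Let the $S_k$ be affine, of any orientations, let the $g_k$ be affine, and let the $d_k$ be constant with $\#\II_+\geq2$. Suppose $\phi$ is continuous and not a polynomial. Then Theorem \ref{thm:tame} applies, and $\sum_{k\in\II_+}|d_k|^qa_k^{\beta(q)}=1$. Case (b) occurs if and only if $|d_k|<a_k$ for all $k$ and $\phi$ fails to be differentiable at some $x_k\in X$ with $0<k<r$. In that case $\kappa=1$.
\end{corollary}

\begin{remarks*}
(i) For increasing $S_k$, Corollary \ref{cor:affine} is the dimension formula of \cite[Theorem 1.4]{A20}, with one amendment. The condition $x_k\in X$ is automatic when $\II_+=\{1,\dots,r\}$, but it cannot be omitted in general; see Example \ref{ex:affine}.

(ii) The exclusion of atomic measures, the supremum over classes and the numbers $\omega_A$ are all needed. See Examples \ref{ex:cos}, \ref{ex:two} and \ref{ex:thin}, respectively.

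(iii) The proofs use derivatives of every order. We make no claim about data of finite smoothness.
\end{remarks*}

\subsection{Related literature}

The closest work is \cite{A20}, which builds on Allaart \cite{A18}, Dubuc \cite{Dubuc} and Ben Slimane \cite{BS01}. The explanation of the linear piece by points that are well approximated by $\TT$ comes from \cite{A20,BS01}. Jaffard \cite{Jaffard} used wavelets to study self-similar functions with a globally smooth forcing term, and Ben Slimane \cite{BS99} carried that method over to nonlinear contractions. Otani \cite{Otani} allows nonlinear branches and variable $d$ of class $C^{1+\eps}$, under the condition $d\,|T'|>1$. This excludes zeros and keeps the exponents on the repeller below one. Exponents above one in a nonlinear setting were treated by Allaart and Jaerisch \cite{AJ} for distribution functions of Gibbs measures, using \cite{JS}. Potentials with a logarithmic singularity have been analyzed for Thue--Morse measures \cite{BGKS,GKS}. For constant matrix coefficients, which we do not consider, see \cite{BKK}.

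Several of our tools adapt known ideas. Inequality \eqref{eq:LY} is of Lasota--Yorke type \cite{LY}. The approximation of measures by finite sets of loops follows Katok's horseshoe construction \cite{Katok}. Discarding atomic measures parallels the hidden pressure of Makarov and Smirnov \cite{MS}. The construction in Section \ref{sec:lower} is modelled on heterogeneous ubiquity \cite{BaSe} and on mass transference from balls to open sets \cite{He,KR}.

\subsection{Organization of the paper}

Section \ref{sec:loops} shows that, whatever the zeros of the $d_k$, an orbit with $\gamma<\infty$ has many pieces along which $d_w$ has bounded distortion. It then relates these pieces to $\beta_A$. Section \ref{sec:examples} works out four examples. The H\"older exponent at each point is found in Section \ref{sec:exact}. Sections \ref{sec:lower} and \ref{sec:upper} contain the two inequalities in Theorem \ref{thm:main}(a), and Section \ref{sec:rest} proves the remaining statements.

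\section{A compactness principle and loops}\label{sec:loops}

Let $a:=\max_k\|S_k'\|<1$, and let $\ord_yf\in\{0,1,\dots,\infty\}$ be the order of vanishing of $f$ at $y$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constant factors. A family of functions is {\em bounded in $C^\infty$} if it is bounded in each $C^N(I)$. We use the standard distortion estimates
\begin{equation}\label{eq:dist}
|S_w'|\asymp a_w,\qquad a_{vw}\asymp a_va_w,\qquad\|S_w^{(j)}\|\leq C_ja_w\quad(j\geq1),
\end{equation}
and the interpolation inequality $\|f^{(j)}\|\leq C_N\|f\|^{1-j/N}\|f\|_{C^N}^{j/N}$ for $j<N$.

\begin{lemma}\label{lem:compact}
Fix a norm on $\RR^p$ and smooth matrix functions $M_1,\dots,M_r$ on $I$ of operator norm at most $1$. Starting from a smooth $U_\emptyset:I\to\RR^p$, define $U_{wk}:=M_k\cdot(U_w\circ S_k)$.
\begin{enumerate}[(i)]
\item The family $\{U_w\}$ is bounded in $C^\infty$.
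\item Let $\xi\notin\TT$, $L>0$ and $0<\eps<1$. Suppose $\|U_{\xi|n}\|\geq e^{-Ln}$ for all $n$ in an infinite set $\mathcal N$. Then for infinitely many $n\in\mathcal N$ one can choose $m=m(n)\in[(1-\eps)n,n]$ so that
\[
T^m\xi\to y,\qquad U_{\xi|m}/\|U_{\xi|m}\|\to U\ \text{ in }C^\infty,\qquad\ord_yU<\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\|U_{wk}\|\leq\|U_w\|$. The Leibniz and chain rules bound $\|U_{wk}^{(N)}\|$ by $a^N\|U_w^{(N)}\|+O(\|U_w\|_{C^{N-1}})$. By interpolation,
\begin{equation}\label{eq:LY}
\|U_{wk}^{(N)}\|\leq2a^N\|U_w^{(N)}\|+C_N\|U_w\|.
\end{equation}
Taking $N$ large gives (i).

For (ii), write $U_m:=U_{\xi|m}$. After enlarging $L$ we may assume $\|U_0\|=1$. The numbers $t_m:=\log(\|U_m\|/\|U_{m+1}\|)$ are nonnegative, and $\sum_{m<n}t_m\leq Ln$ for $n\in\mathcal N$. Fix $N$ with $\lambda_N:=-\log(3a^N)>0$, and put $R_m:=\|U_m^{(N)}\|/\|U_m\|$. Enlarge $C_N$ so that $C_N>R_0$, and set
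\[
\Gamma_N:=C_Na^{-N},\qquad Z_m:=\max\{0,\log(R_m/(3C_N))\}.
\]
By \eqref{eq:LY}, $R_{m+1}\leq e^{t_m}(2a^NR_m+C_N)$. If $R_m\leq\Gamma_N$, this gives $Z_{m+1}\leq t_m$. If $R_m>\Gamma_N$, then $Z_m>\lambda_N$ and $Z_{m+1}\leq Z_m+t_m-\lambda_N$. Since $Z_0=0\leq Z_n$, the second case occurs for at most $Ln/\lambda_N$ indices $m<n$.

Choose $N_1<N_2<\cdots$ with $\sum_jL/\lambda_{N_j}<\eps/4$, and put $H:=4L/\eps$. Then $a^{N_1}<e^{-H}$, so there is an integer $\ell\geq1$ with $\Gamma_{N_1}a^{N_1\ell}<e^{-H\ell}$. At most $Ln/H=\eps n/4$ indices $m\leq n-\ell$ satisfy $t_m+\dots+t_{m+\ell-1}>H\ell$. Hence for each large $n\in\mathcal N$ there is $m\in[(1-\eps)n,n-\ell]$ such that $\|U_m^{(N_j)}\|\leq\Gamma_{N_j}\|U_m\|$ for all $j$, and
\[
\|U_m\|_{B(T^m\xi,a^\ell)}\geq\|U_{m+\ell}\|\geq e^{-H\ell}\|U_m\|.
\]
The Arzel\`a--Ascoli theorem gives limits $y$ and $U$ along a subsequence, with $\|U\|_{B(y,a^\ell)}\geq e^{-H\ell}$. If $\ord_yU\geq N_1$, Taylor's theorem would bound this norm by $\Gamma_{N_1}a^{N_1\ell}$, which is smaller.
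\end{proof}

The lemma applies to $U_w=d_w$. For any polynomial $P$, it also applies to
\begin{equation}\label{eq:pair}
U_w=(d_w,\ g_w-P\circ S_w),
\end{equation}
with $M_k(u,v)=(d_ku,g_ku+v)$ and the norm $C|u|+|v|$, where $C$ is large. In particular, the $d_w$ and $g_w$ are bounded in $C^\infty$.

From $d_{vw}=(d_v\circ S_w)d_w$ and continuity we get two elementary facts:
\begin{gather}
y\in O(z)\ \Longrightarrow\ O(y)\subset O(z),\label{eq:trans}\\
z\notin\TT,\ d_w(z)\neq0\ \Longrightarrow\ \gamma(S_wz)=\gamma(z).\label{eq:gamma}
\end{gather}
By \eqref{eq:trans}, the class of $z$ is $O(z)\cap\{y:z\in O(y)\}$, a $G_\delta$ set.

Let $\ZZ$ consist of $\TT$ together with the full (forward and backward) orbits of all periodic points and of all finite-order zeros of the functions $d_w$. This set is countable.

Let $J\subset(0,1)$ be a compact interval with rational endpoints. A {\em loop} on $J$ is a word $w$ such that $I_w\subset J$ and $d_w$ has no zero in $J$. A concatenation of loops is a loop. For rational $c>0$, let $\LL(J,c)$ be the set of loops with $\min_J|d_w|\geq c\|d_w\|$. If infinitely many prefixes of a point $\xi_0\in\inte J\setminus\ZZ$ are loops on $J$, we call $\xi_0$ a {\em base point} of $J$, and we call $J$ a {\em base} of the class of $\xi_0$.

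\begin{lemma}\label{lem:base}
Let $J$ be a base of a class $A$. Then $J$ is a base of no other class, and the following hold.
\begin{enumerate}[(i)]
\item $A\cap J$ is closed. If $z\in A$, $d_w(z)\neq0$ and $S_wz\in J$, then $S_{w'}z\in A$ for every suffix $w'$ of $w$, including $w$ itself.
\item A point coded by an infinite concatenation of loops on $J$ is not in $\TT$, and its orbit lies in $A$.
\item There are two different loops $\ell_1,\ell_2$ on $J$ of equal length.
\item If $J'$ is a base of $A$, there is a word $v$, called a {\em link from $J$ to $J'$}, such that $I_v\subset J$ and $d_v$ has no zero in $J'$.
\item If $y\in\TT$, $I_w\subset J$ and $\ord_yd_w<\infty$, then $\omega_A(S_wy,s)\leq\omega_A(y,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_0\in A$ be a base point of $J$. Applying to $z\in J$ the maps $S_w$, where $w$ runs over the prefixes of $\xi_0$ that are loops, we see that $\xi_0\in O(z)$. By \eqref{eq:trans}, any two base points of $J$ lie in the same class, and $A\cap J=O(\xi_0)\cap J$. In the situation of (i), $O(\xi_0)\subset O(S_wz)\subset O(S_{w'}z)\subset O(z)=O(\xi_0)$. This proves (i).

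The point coded by loops $w_1w_2\cdots$ lies in $S_{w_1\dots w_i}(J)\subset\inte I_{w_1\dots w_i}$ for all $i$, so it is not in $\TT$. It is the limit of the points $S_{w_1\dots w_i}\xi_0\in A\cap J$, so it lies in $A\cap J$. The same applies to $w_iw_{i+1}\cdots$, and (i) covers the rest of the orbit. This proves (ii).

Commuting words are powers of one word, and $\xi_0$ is not periodic. So two of the loops $v,w$ among its prefixes satisfy $vw\neq wv$, which gives (iii).

For (iv), let $\xi_0'$ be a base point of $J'$. As $\xi_0\in O(\xi_0')$, some word $v_0$ has $S_{v_0}\xi_0'\in\inte J$ and $d_{v_0}(\xi_0')\neq0$. Take $v=v_0w$, where $w$ is a long prefix of $\xi_0'$ that is a loop on $J'$.

In (v), $d_w$ has no zero in a punctured neighborhood of $y$. By (i) and \eqref{eq:gamma}, the bi-Lipschitz map $S_w$ sends $A^\circ\cap B(y,\delta)$ into $A^\circ\cap B(S_wy,\delta)$ for small $\delta$.
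\end{proof}

In particular, only countably many classes have a base.

\begin{lemma}\label{lem:rec}
Let $\xi\notin\ZZ$ and $0<\eps<1$, and suppose $\|d_{\xi|n}\|\geq e^{-Ln}$ for all $n$ in an infinite set $\mathcal N$. Then there are a class $A$, a base $J$ of $A$, an integer $l$ and a rational $c>0$ such that:
\begin{enumerate}[(i)]
\item $T^l\xi$ is a base point of $J$, it lies in $A^\circ$, and $d_{\xi|l}(T^l\xi)\neq0$;
\item for infinitely many $n\in\mathcal N$ there is $m\in[(1-\eps)n,n]$ such that $d_{\xi|m}$ has no zero in $J$ and $\xi|m=(\xi|l)w$ with $w\in\LL(J,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $d_{\xi|j}(T^j\xi)\neq0$ for every $j$. Indeed, such a zero would have infinite order because $\xi\notin\ZZ$. Then $\|d_{\xi|n}\|\leq\|d_{\xi|j}\|_{B(T^j\xi,a^{n-j})}$ would decay faster than any exponential.

Apply Lemma \ref{lem:compact} to $U_w=d_w$. The limit $U$ has no zero in a punctured neighborhood of $y$. The points $T^m\xi$ are distinct and tend to $y$, so one of them, $T^l\xi$, lies in the interior of an interval $J$ as above on which $U$ has no zero. Write $\xi|m=(\xi|l)w$. For large $m$ we have $I_w\subset J$. Moreover, $d_w=d_{\xi|m}/(d_{\xi|l}\circ S_w)$, and the denominator tends uniformly to a nonzero constant. This proves (ii), and shows that $T^l\xi$ is a base point of $J$.

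Let $j\geq l$. Then $T^l\xi\in O(T^j\xi)$ by the first paragraph. Conversely, deleting the first $j-l$ letters of the loops $w$ leaves arbitrarily long prefixes $w'$ of $T^j\xi$ such that $d_{w'}$ has no zero in $J$. Thus $T^j\xi\in O(T^l\xi)$. So the orbit of $T^l\xi$ stays in one class $A$, and $\gamma(T^l\xi)=\gamma(\xi)<\infty$.
\end{proof}

Let $\mu\in\MM$. For $\eta>0$ the functions $\log(|d_k|+\eta)$ are Lipschitz, whence
\[
\sum_{j<n}\log|d(T^j\xi)|\leq\log\|d_{\xi|n}\|\leq\sum_{j<n}\log(|d(T^j\xi)|+\eta)+C_\eta.
\]
We apply the ergodic theorem and let $\eta\to0$. Together with the Shannon--McMillan--Breiman theorem, this shows that for $\mu$-almost every $\xi$, with $\rho=e^{-n\chi(\mu)}$,
\begin{equation}\label{eq:typ}
a_{\xi|n}=\rho^{1+o(1)},\qquad\|d_{\xi|n}\|=\rho^{\alpha(\mu)+o(1)},\qquad\mu(I_{\xi|n})=\rho^{\dim\mu+o(1)}.
\end{equation}
By Lemma \ref{lem:rec}, almost every orbit enters the core of one of the countably many classes with a base. Cores are forward invariant, so by ergodicity one of them has full measure. Hence every essential class has a base, and there are only countably many essential classes.

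The next proposition expresses $\beta_A$ and $\beta_A^*$ in terms of loops.

\begin{proposition}\label{prop:dual}
Let $J$ be a base of a class $A\subset K$. Then $A$ is essential, and the following hold.
\begin{enumerate}[(i)]
\item If $t>\beta_A(q)$, then $\sum_{w\in\LL(J,c)}\|d_w\|^qa_w^t<\infty$ for every $c$.
\item If $s\leq\beta_A^*(\alpha)$, then for every $\eps>0$ there are $\rho\in(0,1)$ and a nonempty set $W$ of loops on $J$, all of one length, such that $\#W\geq\rho^{-s+\eps}$ and
\[
\rho^{1+\eps}\leq|S_w'|\leq\rho^{1-\eps},\qquad\rho^{\alpha+\eps}\leq|d_w|\leq\rho^{\alpha-\eps}\qquad\text{on $J$, for all }w\in W.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Given a probability vector $(p_w)$ on the loops of length $n$, code a random point by independent blocks, where the block $w\ell_i$ ($i=1,2$) has probability $p_w/2$. Let $n':=n+|\ell_1|$, and let $\mu$ be the average of the images of the law of this point under $T^j$, $0\leq j<n'$. Then $\mu\in\MM$, and $\mu(A)=1$ by Lemma \ref{lem:base}(ii). So $A$ is essential.

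(i) Let $t_0:=\beta_A(q)$, and let $Z_n$ be the sum of $\|d_w\|^qa_w^{t_0}$ over the words of length $n$ in $\LL(J,c)$. If $Z_n>0$, take $p_w:=\|d_w\|^qa_w^{t_0}/Z_n$ on these words. Up to errors bounded independently of $n$, the quantities $n'h(\mu)$, $n'\int\log|d|\,d\mu$ and $n'\chi(\mu)$ equal $-\sum p_w\log p_w$, $\sum p_w\log\|d_w\|$ and $-\sum p_w\log a_w$, respectively. Therefore
\[
\log Z_n=n'\chi(\mu)\big(\dim\mu-q\alpha(\mu)-t_0\big)+O(1)\leq O(1).
\]
Since $a_w\leq a^{|w|}$, statement (i) follows.

(ii) Let $R$ be the set of pairs $(\alpha,s)$ for which the conclusion holds. It is closed, and it is preserved when $s$ is decreased. It is also convex: given $(W_1,\rho_1)$ and $(W_2,\rho_2)$, use the concatenations $W_1^{n_1}W_2^{n_2}$ with $\rho=\rho_1^{n_1}\rho_2^{n_2}$. By the Fenchel--Moreau theorem, it is enough to show that $(\alpha(\mu),\dim\mu)\in R$ whenever $\mu\in\MM$ and $\mu(A)=1$.

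By Lemma \ref{lem:rec} and invariance, there are a base $J'$ of $A$ and a number $c$ such that the points with infinitely many prefixes in $\LL(J',c)$ have positive measure. Let $W_n'$ be the set of words of length $n$ in $\LL(J',c)$ that satisfy \eqref{eq:typ} with errors at most $\eps/2$ in the exponents. By the Borel--Cantelli lemma, $\sum_{w\in W_n'}\mu(I_w)\geq n^{-2}$ for infinitely many $n$. For these $n$ we have $\#W_n'\geq n^{-2}\rho^{-\dim\mu+\eps/2}$. Let $v$ be a link from $J$ to $J'$, and $v'$ a link from $J'$ to $J$. For large $n$ the set $W=\{vwv':w\in W_n'\}$ has the required properties.
\end{proof}

\section{Examples}\label{sec:examples}

Throughout this section, $S_k(x)=(x+k-1)/r$ and $\alpha<\infty$.

\begin{example}[Corners that cannot be approached]\label{ex:affine}
Take $r=4$, $d_1=d_4=0$, $d_2=d_3=1/16$, $g_1=g_4=0$, $g_2(x)=x$ and $g_3(x)=1-x$. Then $\phi$ is continuous and has corners at $x_1,x_2,x_3$, but none of these points lies in $X$. Since $\beta(q)=\frac12-2q$, Corollary \ref{cor:affine} gives $D(2)=\frac12$ and $D(\alpha)=0$ for $\alpha\neq2$. The set $\Lambda$ of \cite{A20} is nonempty here, so Theorem 1.4(b) in the arXiv version of that paper would give $(\alpha-1)/2$ on $[1,2]$. Its proof uses long runs of the digit $1$ or $r$, and these are not available in $X$.
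\end{example}

\begin{example}[A simple zero]\label{ex:cos}
Take $r=2$, $d(x)=\frac14\cos2\pi x$, $g_1(x)=x$ and $g_2(x)=1-x$. We have
\[
\prod_{j<n}d(T^jx)=8^{-n}\,\frac{\sin2\pi T^nx}{\sin2\pi x}.
\]
By recurrence, $\alpha(\mu)=3$ for all $\mu\in\MM$, so $\beta(q)=1-3q$. (The point mass at $0$ would give the ratio $2$ instead of $3$.) By Lemma \ref{lem:junction}(ii), $\phi$ has one-sided derivatives at $0$ and $1$, and then \eqref{eq:fe} gives one-sided derivatives $4$ and $-4$ at $\frac12$. Thus $\alpha_\phi(\frac12)=1$. Every $d_w$ with $|w|\geq1$ has a simple zero at $\frac12$. It follows that $O(y)$ is finite for $y\in\{0,\frac12,1\}$, while every other $y\in\TT$ has $O(y)=I$ and $\alpha_\phi(y)=2$. Hence $\kappa=2$, and $D(\alpha)=\alpha-2$ on $[2,3]$, with $D=0$ elsewhere.
\end{example}

\begin{example}[Two essential classes]\label{ex:two}
Take $r=7$ and $g_k(x)=x(1-x)$ for all $k$. Let $\psi:I\to[0,1]$ be smooth, equal to $1$ on $[\frac16,\frac13]$ and to $0$ outside $(\frac17,\frac37)$. For $\theta_1,\theta_2\in(0,1)$, put $d_2=d_3=\theta_1\psi$, $d_5(x)=d_6(x)=\theta_2\psi(1-x)$ and $d_1=d_4=d_7=0$. The Cantor sets with digits $\{2,3\}$ and $\{5,6\}$ are classes, they avoid $\TT$, and each $\mu\in\MM$ lives on one of them. They are contained in $O(\frac27)$ and $O(\frac57)$, respectively, and $\phi$ has corners at $\frac27$ and $\frac57$. So both are essential. Thus $D$ equals $\log_72$ at the two points $-\log_7\theta_i$ and vanishes elsewhere.
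\end{example}

\begin{example}[A corner approached through a thin set]\label{ex:thin}
Take $r=4$, $g_3(x)=x(1-x)$ and $g_1=g_2=g_4=0$. Put $d_1=d_2=1/16$ and $d_3=0$. Let $d_4:I\to[0,\frac1{16}]$ be smooth and positive exactly on the interiors of the intervals $I_{1^n2^n}$, $n\geq1$. Let $A$ be the closure of the set of points coded by concatenations of the blocks $1$, $2$ and $41^n2^n$. Then $O(z)=A$ for all $z\in A$, and $A$ carries every $\mu\in\MM$. As $\phi$ has a corner at $x_3\in A$, this is the only essential class. Also $\alpha_{\min}=2$.

By Lemma \ref{lem:junction}, any point of $A\cap\TT$ with exponent less than $2$ has the form $S_w(x_3)$ and has exponent $1$. Near $x_3$, the set $A^\circ$ lies in the intervals $I_{41^n2^n}$, which have length $\asymp4^{-2n}$ and distance $\asymp4^{-n}$ from $x_3$. Each of them contains a scaled copy of $A^\circ$. So for $s<\beta(0)$ we have $\omega_A(S_wx_3,s)\geq\omega_A(x_3,s)=2s$, and Theorem \ref{thm:main} gives
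\[
D(\alpha)=\inf_q\max\{\alpha q+\beta(q),\ q(\alpha-1)/2\},\qquad1<\alpha\leq2.
\]
Let $\beta(\sigma)=-\sigma$ and $\alpha_0:=-\beta'(\sigma+)$. Then $D(\alpha)/(\alpha-1)\to\sigma/2$ as $\alpha\downarrow1$, whereas $D(\alpha_0)\geq\beta^*(\alpha_0)=\sigma(\alpha_0-1)$. So $D$ is not concave on $(1,\alpha_0]$, although there is only one essential class.
\end{example}

\section{The exact H\"older exponent of $\phi$}\label{sec:exact}

For $0<k<r$, let $\kappa_k:=\alpha_\phi(x_k)$. For $\xi\notin\TT$ and $\alpha\geq0$, define
\[
\Phi_\alpha(\xi,n):=\max_{0<k<r}\ \sup_{|T^n\xi-x_k|\leq\delta\leq1}\frac{\delta^{\kappa_k}\,\|d_{\xi|n}\|_{B(x_k,\delta)}}{(a_{\xi|n}\,\delta)^\alpha},
\]
where $1^\infty=1$ and $\delta^\infty=0$ for $\delta<1$. With $b_w:=\|d_w\|a_w^{-\alpha}$ and $\Delta_n(\xi):=\min_{0<k<r}|T^n\xi-x_k|$, we have
\begin{equation}\label{eq:Phi}
b_{\xi|n}\leq\Phi_\alpha(\xi,n)\leq b_{\xi|n}\,\Delta_n(\xi)^{-\alpha}.
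\end{equation}

\begin{theorem}\label{thm:exact}
For every $\xi\in K\setminus\TT$,
\[
\alpha_\phi(\xi)=\sup\Big\{\alpha\geq0:\sup_n\Phi_\alpha(\xi,n)<\infty\Big\}\leq\gamma(\xi).
\]
In particular, $\alpha_\phi(\xi)=\alpha$ if $\limsup_nn^{-1}\log\Phi_\alpha(\xi,n)=0$.
\end{theorem}

The last assertion follows from the first, since $\Phi_{\alpha+\eps}(\xi,n)\geq a^{-\eps n}\Phi_\alpha(\xi,n)$. Off $K$ the exponent is infinite, and the points of $\TT$ are covered by Lemma \ref{lem:junction} below.

We use two standard observations. First, suppose that for some $N$ and all small $t$, $\phi$ is within $O(t^\alpha)$ of a polynomial of degree less than $N$ on $B(\xi,t)$. Then $\alpha_\phi(\xi)\geq\alpha$, as one sees by summing the differences of the polynomials for consecutive dyadic radii. Second, by \eqref{eq:dist} and Taylor's theorem, if $f$ ranges over a bounded set in $C^\infty$, then
\begin{equation}\label{eq:smooth}
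\inf_{\deg P<N}\|f\circ S_w^{-1}-P\|_{B}\lesssim(|B|/a_w)^N\qquad\text{for all intervals }B\subset I_w.
\end{equation}

Call $\zeta\in\{0,1\}$ a {\em periodic endpoint} if $S_w\zeta=\zeta$ for some word with $|w|\in\{1,2\}$. Whatever the orientations of the $S_k$, every small one-sided neighborhood of a point of $\TT$ is the image, under some $S_w$, of a neighborhood of a periodic endpoint.

\begin{lemma}\label{lem:junction}
\begin{enumerate}[(i)]
\item $\alpha_\phi(S_wz)=\alpha_\phi(z)+\ord_zd_w$. For $z\in\{0,1\}$, the left side means the one-sided exponent from within $I_w$. If $z\in K$ and $\ord_zd_w<\infty$, then $S_wz\in K$.
\item If $\zeta=S_w\zeta$ is a periodic endpoint in $K$, then $\alpha_\phi(\zeta)=\log|d_w(\zeta)|/\log S_w'(\zeta)$.
\item If $\kappa_k$ is smaller than both one-sided exponents at $x_k$, then it is the lowest order at which the two one-sided Taylor expansions differ.
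\item Let $\kappa_k<\infty$ and $N\geq1$. Uniformly for $0<\delta\leq1$ and for $u,v$ in a bounded subset of $C^\infty$,
\begin{equation}\label{eq:rough}
\delta^{\kappa_k}\|u\|_{B(x_k,\delta)}\lesssim\|u\phi+v\|_{B(x_k,\delta)}+\delta^N.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $j:=\ord_zd_w$. By \eqref{eq:iter}, the left side is the exponent of $d_w\phi$ at $z$, which is at least $\alpha_\phi(z)+j$. Suppose $j<\infty$ and $d_w\phi=P+O(|x-z|^\alpha)$, with $P$ smooth and $\alpha>j$. As $\phi$ is bounded, $\ord_zP\geq j$. So $P/d_w$ is smooth near $z$, and $\phi=P/d_w+O(|x-z|^{\alpha-j})$. The same division proves the assertion about $K$.

For the other parts, consider a bounded function $f$ on a one-sided or two-sided neighborhood of a point, which we take as the origin of a coordinate $t$. Call $f$ {\em $\tau$-rough} if the analog of \eqref{eq:rough}, with $f$ and $\tau$ in place of $\phi$ and $\kappa_k$, holds for every $N$ and every bounded subset of $C^\infty$. Only small $\delta$ matter, because of the term $\delta^N$. The choice $u=1$ shows that a $\tau$-rough function has exponent at most $\tau$.

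Up to $O(\delta^N)$, $u$ and $v$ may be replaced by their Taylor polynomials of degree less than $N$. For such a polynomial $u$, the suprema of $|u|$ on $[-C\delta,C\delta]$, of $|u|$ on $[0,\delta]$, and of $|(t/\delta)^ju|$ on $[0,\delta]$ are comparable. Consequently:
\begin{itemize}
\item it suffices to test roughness on polynomials of bounded degree;
\item roughness is preserved by smooth coordinate changes and by adding smooth functions;
\item a function that is $\tau$-rough on one side is $\tau$-rough;
\item a $\tau$-rough function times a smooth function vanishing to order exactly $j$ is $(\tau+j)$-rough.
\end{itemize}

(ii) Put $\lambda:=S_w'(\zeta)\in(0,1)$, $\theta:=d_w(\zeta)$ and $\tau:=\log|\theta|/\log\lambda$. Then $a_{w^n}\asymp\lambda^n$ and $\|d_{w^n}\|^{1/n}\to|\theta|$. Given small $\eta,t>0$, choose $n$ with $a_{w^n}\asymp t^{1-\eta}$. By \eqref{eq:iter} and \eqref{eq:smooth}, $\phi$ is within $O(\|d_{w^n}\|+t^{\eta N})$ of a polynomial of degree less than $N$ on $B(\zeta,t)$. Hence $\alpha_\phi(\zeta)\geq\tau$. It remains to show that $\phi$ is $\tau$-rough at $\zeta$ when $\theta\neq0$.

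By Sternberg's theorem \cite{Sternberg}, a smooth germ on the line with multiplier $\lambda\in(0,1)$ is smoothly conjugate to its linear part. So we may assume that $S_w(t)=\lambda t$ on $[0,\delta_0]$, and that $d_w$ has no zero there. The product $h(t):=\prod_{n\geq0}(d_w(\lambda^nt)/\theta)$ is smooth and positive, and
\[
(h\phi)(\lambda t)=\theta\,(h\phi)(t)+P(t)+R(t),
\]
where $P$ is a polynomial and $R$ is smooth with $\ord_0R>\tau$. The series $\sum_{n\geq0}\theta^{-n-1}R(\lambda^nt)$ converges in $C^\infty$. Adding it to $h\phi$ gives a function $f$ with $f(\lambda t)=\theta f(t)+P(t)$.

Since $\zeta\in K$, the bounded function $f$ is not smooth, so it is not rational. Thus $(u,v)\mapsto uf+v$ is injective on pairs of polynomials of degree less than $N$, and for these $\|uf+v\|_{[0,\delta_0]}\geq c\|u\|_{[0,\delta_0]}$ with $c>0$. As $f(\lambda^nt)-\theta^nf(t)$ is a polynomial of degree at most $\deg P$, rescaling (with $N+\deg P$ in place of $N$) gives
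\[
\|uf+v\|_{[0,\lambda^n\delta_0]}\gtrsim|\theta|^n\|u\|_{[0,\lambda^n\delta_0]}.
\]
So $f$ is $\tau$-rough, and hence so is $\phi$.

(iii), (iv) By (i) and the proof of (ii), if a one-sided exponent $\tau$ at $x_k$ is finite, then $\phi$ is $\tau$-rough at $x_k$. This proves (iv) unless both one-sided exponents exceed some $\alpha>\kappa_k$. In that case $\phi=P_\pm+O(|t|^\alpha)$ on the two sides, where $t=x-x_k$. The polynomials $P_+$ and $P_-$ must differ at some lowest order $j<\alpha$, so
\[
\phi=P_-+c\,t^j\mathbf 1_{\{t>0\}}+o(|t|^j),\qquad c\neq0.
\]
The function $t^j\mathbf 1_{\{t>0\}}$ is homogeneous and not rational. The finite-dimensional argument above shows that $\phi$ is $j$-rough, since the error $o(\delta^j)\|u\|_{B(x_k,\delta)}$ can be absorbed. Thus $\kappa_k=j$, and both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
{\em Step 1. If $\Phi_\alpha(\xi,n)$ is bounded, then $\alpha_\phi(\xi)\geq\alpha$.} Fix a small $\eta>0$ and $N>\alpha/\eta$. For small $t$, let $B:=B(\xi,t)$, and let $w=\xi|n$ be the longest prefix with $B\subset I_w$ and $a_w\geq t^{1-\eta}$. By maximality, either $a_w\asymp t^{1-\eta}$ or $B$ contains a point $S_w(x_k)$ with $0<k<r$.

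In the first case, \eqref{eq:iter}, \eqref{eq:Phi} and \eqref{eq:smooth} show that on $B$ the function $\phi$ is within $O(\|d_w\|+t^{\eta N})=O(t^{(1-\eta)\alpha})$ of a polynomial of degree less than $N$.

In the second case, $T^n\xi\in S_w^{-1}B\subset B(x_k,\delta)$ with $\delta\asymp t/a_w\leq t^\eta$. On this ball $\phi=P_k+O(\delta^{\kappa_k-\eta}+\delta^N)$ for a fixed polynomial $P_k$. Apply \eqref{eq:smooth} to $d_wP_k+g_w$. This approximates $\phi$ on $B$ by a polynomial of degree less than $N$, with error
\[
O\big(\delta^{\kappa_k-\eta}\|d_w\|_{B(x_k,\delta)}+\delta^N\big)=O(t^{\alpha-\eta}).
\]
Letting $\eta\to0$ proves the claim.

\smallskip
{\em Step 2. $\alpha_\phi(\xi)\leq\gamma(\xi)$.} Suppose $\gamma(\xi)<\alpha_1<\alpha<\alpha_\phi(\xi)$. Choose a polynomial $P$ with $|\phi(x)-P(x)|\lesssim|x-\xi|^\alpha$, and define $U_w$ by \eqref{eq:pair}. Apply Lemma \ref{lem:compact} with $\mathcal N=\{n:\|d_{\xi|n}\|\geq a_{\xi|n}^{\alpha_1}\}$, obtaining $y$ and $U=(u,v)$. If $\eps$ is small enough, then
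\[
\frac{\|(\phi-P)\circ S_{\xi|m}\|}{\|U_{\xi|m}\|}\lesssim\frac{a_{\xi|m}^{\alpha}}{a_{\xi|n}^{\alpha_1}}\to0.
\]
By \eqref{eq:iter}, this means that $u\phi+v=0$. Hence $|v|\leq\|\phi\|\,|u|$, so $\ord_yu\leq\ord_yv$ and $\ord_yu=\ord_yU<\infty$. Therefore $\phi=-v/u$ is smooth near $y$. It is then smooth near some $T^m\xi$, and so near $\xi$. This contradicts $\xi\in K$.

\smallskip
{\em Step 3. If $\alpha<\alpha_\phi(\xi)$, then $\Phi_\alpha(\xi,n)$ is bounded.} Take $P$ as in Step 2. By that step there is $\eta>0$ with $(1+\eta)\alpha<\gamma(\xi)$. Let $w=\xi|n$ and $\delta\geq|T^n\xi-x_k|$. If $\delta\geq a_w^\eta$, the quotient defining $\Phi_\alpha$ is at most $\|d_w\|a_w^{-(1+\eta)\alpha}$, which is bounded. If $\delta<a_w^\eta$, we may assume $\kappa_k<\infty$. Then \eqref{eq:rough}, with $(u,v)=U_w$ and $N\geq\alpha+\alpha/\eta$, gives
\[
\delta^{\kappa_k}\|d_w\|_{B(x_k,\delta)}\lesssim\|(\phi-P)\circ S_w\|_{B(x_k,\delta)}+\delta^N\lesssim(a_w\delta)^\alpha.\qedhere
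\]
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Fix $\alpha\in[0,\infty)$, an essential class $A$, and a base $J$ of $A$ with base point $\xi_0$. All loops in this section are loops on $J$. The points we construct are coded by concatenations of loops. By Lemma \ref{lem:base}(ii) they lie in $K\setminus\TT$, so Theorem \ref{thm:exact} applies to them. Since $J$ is a compact subset of $(0,1)$,
\begin{equation}\label{eq:gap}
\operatorname{dist}(S_w(J),\partial I_w)\gtrsim a_w\qquad\text{for every word }w.
\end{equation}
We bound dimensions by the mass distribution principle \cite[Proposition 4.9]{Falconer}: if $\nu(F)>0$ and $\nu(B(\xi,t))\leq t^{s-o(1)}$ as $t\to0$ for all $\xi\in F$, then $\dim_HF\geq s$.

\begin{lemma}\label{lem:easy}
$D(\alpha)\geq\beta_A^*(\alpha)$.
\end{lemma}

\begin{proof}
We may assume $s:=\beta_A^*(\alpha)>0$. Choose pairs $(W_i,\rho_i)$ as in Proposition \ref{prop:dual}(ii), with $\eps_i\to0$. By repeating each pair sufficiently often, we can arrange that $R_i:=\rho_1\cdots\rho_i\to0$ and $\rho_{i+1}=R_i^{o(1)}$. Let $\nu$ be the law of the point $\xi$ coded by $w_1w_2\cdots$, where the $w_i\in W_i$ are independent and uniformly distributed. For $u_i:=w_1\dots w_i$,
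\[
a_{u_i}=R_i^{1+o(1)},\qquad\|d_{u_i}\|=R_i^{\alpha+o(1)},\qquad\nu(I_{u_i})\leq R_i^{s-o(1)}.
\]
For the upper bound on $\|d_{u_i}\|$, note that every factor $d_{w_j}$ with $j<i$ is evaluated in $J$.

If $|u_i|\leq n<|u_{i+1}|$, then $\Delta_n(\xi)\gtrsim a_{w_{i+1}}=R_i^{o(1)}$ by \eqref{eq:gap}. So \eqref{eq:Phi} gives $\Phi_\alpha(\xi,n)=e^{o(n)}$, and $\alpha_\phi(\xi)=\alpha$. If $i$ is maximal with $B(\xi,t)\subset I_{u_i}$, then $t\gtrsim a_{u_{i+1}}$ by \eqref{eq:gap}. Hence $\nu(B(\xi,t))\leq t^{s-o(1)}$.
\end{proof}

To go beyond $\beta_A^*$, we use loops that pass close to a point of $\TT$. We have no control over where such a loop goes afterwards, so we sort the loops by the largest value that $\Phi_\alpha$ takes along them.

\begin{lemma}\label{lem:target}
Let $0<s_1<s\leq1$ and $q>Q_A(\alpha,s)$. For arbitrarily large $H$ there are a finite set $V$ of loops, none a prefix of another, and a probability vector $(p_v)_{v\in V}$ with the following properties.
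\begin{enumerate}[(i)]
\item If $v\in V$ and $z\in S_v(J)\setminus\TT$, then $\max_{n<|v|}\Phi_\alpha(z,n)\asymp H$, with constants independent of $H$. The maximum is attained at an $n$ with $I_{z|n}\subset J$.
\item For every interval $G$, $\sum_{v:I_v\subset G}p_v\leq H^q|G|^{s_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $y\in A\cap\TT$ and $0<q'<q$ such that $\tau:=\alpha-\alpha_\phi(y)>0$ and $\omega_A(y,s)<q'\tau$. As $\xi_0\in O(y)$, some word $v_0$ has $d_{v_0}(y)\neq0$ and $S_{v_0}y\in J$. Replace $y$ by $S_{\ell_1v_0}y$. By Lemmas \ref{lem:base}(v) and \ref{lem:junction}(i), this increases neither $\omega_A(y,s)$ nor $\alpha_\phi(y)$. So we may assume that $y=S_{w_0}(x_k)$ with $0<k<r$ and $I_{w_0}\subset J$. Take $\delta$ arbitrarily small with
\[
\HH^s_\infty(A^\circ\cap B(y,\delta))\geq\delta^{q'\tau}.
\]
Let $\mathcal V$ be the set of loops $v$ with $I_v\subset B(y,2\delta)$. We claim that
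\begin{equation}\label{eq:content}
\HH^{s_1}_\infty\Big(\bigcup_{v\in\mathcal V}I_v\Big)\geq\tfrac13\delta^{q'\tau}.
\end{equation}

Let $z\in A^\circ\cap B(y,\delta)\setminus\ZZ$. By Lemma \ref{lem:rec}, there is a base $J'$ of $A$ such that $d_w$ has no zero in $J'$ for infinitely many prefixes $w$ of $z$. Fix a link $v'$ from $J'$ to $J$. If such a $w$ is long enough, then $v:=wv'\in\mathcal V$ and $\operatorname{dist}(z,I_v)\leq a_w\leq a_v^{s_1/s}$. Now cover $\bigcup I_v$ by relatively open intervals $G_i\subset I$. Since $s_1\leq1$, merging overlapping intervals does not increase $\sum|G_i|^{s_1}$, so we may assume that each $I_v$ lies in a single $G_i$. Then the $|G_i|^{s_1/s}$-neighborhoods of the $G_i$ cover all the points $z$. The $s$-th powers of their lengths sum to at most $3\sum|G_i|^{s_1}$. This proves \eqref{eq:content}.

For $v\in\mathcal V$, put $\Phi(v):=\max_{n<|v|}\Phi_\alpha(S_v\xi_0,n)$. Let $n<|v|$. By \eqref{eq:gap}, each distance $|T^nz-x_j|$ changes by at most a bounded factor as $z$ ranges over $S_v(J)$. The same is true of $\Phi_\alpha(z,n)$, because the numerator in its definition is nondecreasing in the radius. Moreover, $\alpha_\phi(y)=\kappa_k+\ord_{x_k}d_{w_0}$, so for $z\in B(y,2\delta)\setminus\TT$ we have
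\[
\Phi_\alpha(z,|w_0|)\gtrsim\delta^{-\tau},\qquad\Phi_\alpha(z,n)\lesssim1\quad(n<|w_0|).
\]
For small $\delta$, it follows that $\Phi(v)\gtrsim\delta^{-\tau}$ and that (i) holds with $\Phi(v)$ in place of $H$.

Let $F_i$ be the union of the intervals $I_v$, $v\in\mathcal V$, with $e^i\leq\Phi(v)<e^{i+1}$. By \eqref{eq:content}, there is an $i$ with $H:=e^i\gtrsim\delta^{-\tau}$ and
\[
\HH^{s_1}_\infty(F_i)\gtrsim i^{-2}\delta^{q'\tau}\gtrsim(\log H)^{-2}H^{-q'}.
\]
Frostman's lemma \cite[Theorem 8.8]{Mattila} gives a measure $m$ on $F_i$ with $m(F_i)\gtrsim\HH^{s_1}_\infty(F_i)$ and $m(G)\leq|G|^{s_1}$ for all intervals $G$. Among the maximal intervals $I_v$ making up $F_i$, select finitely many that carry at least half the mass, and let $p_v$ be proportional to $m(I_v)$. As $q'<q$, (ii) holds when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(a)]
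Let $0<s_1<s<D_A(\alpha)$. Note that $D_A(\alpha)\leq\beta_A(0)\leq1$. We show that $D(\alpha)\geq s_1$. By Lemma \ref{lem:easy}, we may assume $\beta_A^*(\alpha)<s$.

\smallskip
{\em Step 1. Choice of parameters.} Put $Q:=Q_A(\alpha,s)$. The convex function $F(q):=\alpha q+\beta_A(q)$ is continuous for $q>0$. It is at least $s$ for $q<Q$, and its infimum is less than $s$. So $Q<\infty$, and there is $q_1>Q$ with $s_1<F(q_1)<s\leq F(Q)$. Let $-\alpha'$ be a subgradient of $\beta_A$ at $q_1$. Then
\[
\alpha'>\alpha,\qquad\beta_A^*(\alpha')-q_1(\alpha'-\alpha)=F(q_1)>s_1.
\]
Apply Proposition \ref{prop:dual}(ii) to the pair $(\alpha',\beta_A^*(\alpha'))$, with $\eps$ small. We get a set $W$ of loops of equal length such that, on $J$,
\[
|d_w|\,|S_w'|^{-\alpha}<1,\qquad(\#W)^{-1}\leq|S_w'|^{s_1}\big(|d_w|\,|S_w'|^{-\alpha}\big)^{q_1}\qquad(w\in W).
\]
The functions $\log|d_w|$, $w\in W$, are Lipschitz on $J$. Hence $\min_J|d_w|\asymp\|d_w\|$, uniformly over $w\in W^n$ and over $n$. For these words, $b_w$ tends to $0$ exponentially in $n$, it changes by a bounded factor when a word of $W$ is appended, and
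\begin{equation}\label{eq:Wmass}
(\#W)^{-n}\lesssim a_w^{s_1}b_w^{q_1}.
\end{equation}

\smallskip
{\em Step 2. The construction.} Fix $q\in(Q,q_1)$. We define a random point $\xi$ with coding $w_1v_1w_2v_2\cdots$, and denote its law by $\nu$. Write $u_m:=w_1v_1\dots w_mv_m$, with $u_0$ empty. Suppose $u_{m-1}$ has been defined and takes finitely many values. Choose $\Gamma_m\geq1$ such that all these values $u$ satisfy
\[
\Gamma_m^{-1}\leq a_u^{-\alpha}\min_J|d_u|\leq b_u\leq\Gamma_m.
\]
Take $H_m$, $V_m$ and $(p_v)$ from Lemma \ref{lem:target}, with $H_m$ large and $\log H_m\geq m(1+\log\Gamma_m)$. Form $w_m$ by concatenating independent, uniformly chosen words of $W$ until, for the first time, $b_{w_m}\leq1/H_m$. Then $b_{w_m}\asymp1/H_m$ and $|w_m|\asymp\log H_m$. Choose $v_m\in V_m$ independently, with law $(p_v)$. The implied constants below do not depend on $m$ or on the numbers $H_m$.

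\smallskip
{\em Step 3. Every outcome $\xi$ has exponent $\alpha$.} Directly from the definition of $\Phi_\alpha$,
\begin{equation}\label{eq:mult}
a_u^{-\alpha}\Big(\min_{I_{z|n}}|d_u|\Big)\Phi_\alpha(z,n)\lesssim\Phi_\alpha(S_uz,|u|+n)\lesssim b_u\Phi_\alpha(z,n).
\end{equation}
Taking $u=u_{m-1}w_m$ and using Lemma \ref{lem:target}(i), we obtain
\[
\Gamma_m^{-1}\lesssim\max\{\Phi_\alpha(\xi,n):|u_{m-1}w_m|\leq n<|u_m|\}\lesssim\Gamma_m.
\]
In particular, $b_{u_m}\lesssim\Phi_\alpha(\xi,|u_m|-1)\lesssim\Gamma_m$ by \eqref{eq:Phi}.

Next let $|u_m|\leq n<|u_mw_{m+1}|$. Apply \eqref{eq:mult} with $u=u_mw$, where $w$ consists of the words of $W$ in $w_{m+1}$ that are complete at time $n$. We have $b_w\lesssim1$, and $\Phi_\alpha$ is bounded along a single word of $W$ by \eqref{eq:Phi} and \eqref{eq:gap}. So $\Phi_\alpha(\xi,n)\lesssim b_{u_m}\lesssim\Gamma_m$. In both ranges $n\gtrsim\log H_m$. Thus $\limsup_nn^{-1}\log\Phi_\alpha(\xi,n)=0$, and $\alpha_\phi(\xi)=\alpha$.

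\smallskip
{\em Step 4. The mass of balls.} We show by induction that $\nu(I_{u_m})\leq a_{u_m}^{s_1}$. This is clear for $m=0$; assume it for $m-1$. Let $u=u_{m-1}w$, where $w\in W^n$ is an initial part of $w_m$. By \eqref{eq:Wmass},
\begin{equation}\label{eq:mass1}
\nu(I_u)\lesssim a_u^{s_1}b_w^{q_1}\lesssim a_u^{s_1}.
\end{equation}
For $u=u_{m-1}w_m$ and any interval $G$, Lemma \ref{lem:target}(ii) then gives
\begin{equation}\label{eq:mass2}
\sum_{v\in V_m:\,I_{uv}\subset G}\nu(I_{uv})\leq Ca_u^{s_1}H_m^{-q_1}\cdot H_m^q\,(|G|/a_u)^{s_1}\leq|G|^{s_1},
\end{equation}
because $q<q_1$ and $H_m$ is large. The choice $G=I_{u_m}$ completes the induction.

Now let $B=B(\xi,t)$. View the coding of $\xi$ as a sequence of blocks from $W$ and from the sets $V_m$. Let $u$ be the longest initial string of blocks with $B\subset I_u$. If the next block comes from $W$, then $t\gtrsim a_u$ by \eqref{eq:gap}, and \eqref{eq:mass1} gives $\nu(B)\lesssim t^{s_1}$. Suppose it comes from $V_m$. Then no $I_{uv}$ with $v\in V_m$ contains $B$. By \eqref{eq:gap}, every such interval with $\nu(B\cap I_{uv})>0$ has length $O(t)$, and so lies in $B(\xi,Ct)$. Now \eqref{eq:mass2} gives $\nu(B)\lesssim t^{s_1}$ again. Hence $D(\alpha)\geq s_1$.
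\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

Let $\EE$ be the set of $\xi\notin\TT$ with $\liminf_nn^{-1}\log\Delta_n(\xi)=-\infty$.

\begin{lemma}\label{lem:liouville}
$\dim_H\EE=0$.
\end{lemma}

\begin{proof}
Fix $L>0$. For infinitely many $n$, a point of $\EE$ is within $e^{-Ln}$ of one of the fewer than $r^{n+1}$ points $S_w(x_k)$ with $|w|=n$ and $0<k<r$. So $\dim_H\EE\leq(\log r)/L$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(a)]
Let $\xi\in E_\phi(\alpha)\setminus(\ZZ\cup\EE)$, where $\alpha<\infty$. Then $\xi\in K$, and by Theorem \ref{thm:exact} the sequence $\Phi_{\alpha+\eps}(\xi,n)$ is unbounded for each $\eps>0$. Also $\Delta_n(\xi)\geq e^{-O(n)}$. Hence there are an index $k$, an infinite set $\mathcal N$, and for each $n\in\mathcal N$ a radius $\delta=\delta_n\in\{1,\frac12,\frac14,\dots\}$ with $\delta\geq|T^n\xi-x_k|$, such that $w=\xi|n$ satisfies
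\begin{equation}\label{eq:witness}
\delta^{\kappa_k}\|d_w\|_{B(x_k,\delta)}\geq(a_w\delta)^\alpha e^{-o(n)}\geq e^{-Ln}.
\end{equation}
Here $L$ depends on $\xi$. In particular, Lemma \ref{lem:rec} applies. Some iterate $T^l\xi$ is a base point and lies in the core of its class $A$, and it has exponent $\alpha$ by Lemma \ref{lem:junction}(i). So $A\subset K$, and $A$ is essential by Proposition \ref{prop:dual}.

By countable stability of the dimension, it is now enough to fix an essential class $A$ and to consider the set $E$ of base points in $A^\circ\cap E_\phi(\alpha)\setminus\EE$. Given $s>0$ and $q<Q_A(\alpha,s)$ with $\alpha q+\beta_A(q)<s$, we must show that $\dim_HE\leq s$. Choose $\eta>0$ with
\[
t:=s-q\alpha-\eta>\beta_A(q).
\]
We use the fact that if $\sum_i\HH^s_\infty(F_i)<\infty$, then the points lying in infinitely many $F_i$ form a set of dimension at most $s$.

\smallskip
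{\em Case 1: $q\leq0$.} Let $\xi\in E$. By Lemma \ref{lem:rec}, some iterate $T^l\xi$ has infinitely many prefixes $w$ in a set $\LL(J,c)$, where $J$ is a base of $A$. Since $\gamma(T^l\xi)=\gamma(\xi)\geq\alpha$ and $q\leq0$, the long ones satisfy $\|d_w\|^q\geq a_w^{q\alpha+\eta}$, that is, $a_w^s\leq\|d_w\|^qa_w^t$. By Proposition \ref{prop:dual}(i), the sum of $a_w^s$ over all words in $\LL(J,c)$ with this property is finite. There are only countably many choices of $\xi|l$, $J$ and $c$, so $\dim_HE\leq s$.

\smallskip
{\em Case 2: $q>0$.} For a word $w$, let $F_w$ be the union of those sets $A^\circ\cap B(x_k,2^{-i})$, with $0<k<r$ and $i\geq0$, whose $\HH^s_\infty$-content is at most $b_w^qa_w^{-\eta}$. For each $k$ these sets are nested, so
\begin{equation}\label{eq:cover}
\HH^s_\infty(S_wF_w)\lesssim a_w^sb_w^qa_w^{-\eta}=\|d_w\|^qa_w^t.
\end{equation}
Let $\xi\in E$, with $k$, $\mathcal N$ and $\delta$ as in \eqref{eq:witness}. We claim that, after passing to an infinite subset of $\mathcal N$,
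\begin{equation}\label{eq:claim}
T^n\xi\in F_{\xi|n}\qquad\text{for all }n\in\mathcal N.
\end{equation}

If $b_w\geq e^{-o(n)}$ along a subsequence, then $i=0$ qualifies in the definition of $F_w$, and the claim holds. By \eqref{eq:witness}, this covers the case where $\delta=e^{-o(n)}$ along a subsequence. So assume that $\delta$ decays exponentially along $\mathcal N$. Then $\kappa_k<\infty$. As the $d_w$ are bounded in $C^\infty$, \eqref{eq:witness} and Taylor's theorem show that $\ord_{x_k}d_w$ is bounded for large $n\in\mathcal N$. We may assume that it has a constant value $j$. Taylor's theorem, interpolation and $\|d_w\|\geq e^{-Ln}$ give
\[
\|d_w\|_{B(x_k,\delta)}\leq\delta^j\|d_w^{(j)}\|\leq\delta^j\|d_w\|e^{o(n)}.
\]
With $\tau:=\alpha-\kappa_k-j$, we deduce from \eqref{eq:witness} that
\begin{equation}\label{eq:tau}
\delta^\tau\leq b_we^{o(n)}.
\end{equation}
If $\tau\leq0$, then again $b_w\geq e^{-o(n)}$. So suppose $\tau>0$.

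Let $J$ be a base of which $\xi$ is a base point. Fix $n_0\in\mathcal N$ so large that $u:=\xi|n_0$ has $I_u\subset J$, and put $y:=S_u(x_k)$. Then $\alpha-\alpha_\phi(y)=\tau$ by Lemma \ref{lem:junction}(i). Along $\mathcal N$, the points $T^n\xi\in A$ tend to $x_k$ and differ from it, so eventually $d_u(T^n\xi)\neq0$. By Lemma \ref{lem:base}(i), the points $S_u(T^n\xi)$ lie in the closed set $A\cap J$, and so does their limit $y$. Lemma \ref{lem:base}(v) and the definition of $Q_A$ now give
\[
\omega_A(x_k,s)\geq\omega_A(y,s)\geq Q_A(\alpha,s)\,\tau>q\tau.
\]
By \eqref{eq:tau}, for large $n\in\mathcal N$ we therefore have
\[
\HH^s_\infty(A^\circ\cap B(x_k,\delta))\leq\delta^{q\tau}\leq b_w^qa_w^{-\eta}.
\]
This proves \eqref{eq:claim}.

Apply Lemma \ref{lem:rec} to the set $\mathcal N$ of \eqref{eq:claim}, with a small $\eps$. It gives a word $w_0$, a base $J'$ of $A$ and a number $c$ such that $\xi\in S_wF_w$ for infinitely many words of the form
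\[
w=w_0w'w'',\qquad w'\in\LL(J',c),\quad|w''|\leq2\eps|w'|.
\]
Here $\|d_w\|\leq\|d_{w'}\|$. For fixed $w_0$, $J'$ and $c$, the sum of \eqref{eq:cover} over all such words is at most a constant times
\[
\sum_{w'\in\LL(J',c)}\|d_{w'}\|^qa_{w'}^t\,e^{C\eps|w'|},
\]
where $C$ depends only on $t$ and the maps $S_k$. By Proposition \ref{prop:dual}(i), this sum is finite if $e^{C\eps}a^{t-\beta_A(q)}<1$, a condition that does not depend on $\xi$. There are countably many triples $(w_0,J',c)$, so $\dim_HE\leq s$.
\end{proof}

\section{Proof of the remaining statements}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
If $\phi$ is smooth there is nothing to prove, so let $K\neq\emptyset$. Suppose first that $\inf\|d_w\|^{1/|w|}>0$. Then $\gamma$ is bounded, and $d_w(\zeta)\neq0$ for each periodic endpoint $\zeta=S_w\zeta$. Since $\|d_{kw}\|\leq\|d_k\|_{I_w}$, no $d_k$ has a zero of infinite order. By Lemma \ref{lem:junction}(i), $K$ is invariant under every $S_k$, so $K=I$. Theorem \ref{thm:exact} and Lemma \ref{lem:junction} now show that every exponent is finite.

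Otherwise, choose nonempty words $v_j$ with $\|d_{v_j}\|\leq e^{-j^2|v_j|}$. A random block of type $j$ is a word $wv_j$, where $w$ is chosen among the words of length $j|v_j|$ with probability $a_w$. Concatenate independent blocks, letting the type tend to infinity so slowly that the length of each block is negligible compared with the total length before it. The law $\nu$ of the resulting point satisfies $\nu(I_w)\leq a_w^{1-o(1)}$ uniformly as $|w|\to\infty$. So every set of positive $\nu$-measure has dimension $1$, and $\nu(\TT\cup\EE)=0$ by Lemma \ref{lem:liouville}. Since $\|d_w\|$ is submultiplicative, $\gamma=\infty$ almost surely. By \eqref{eq:Phi} and Theorem \ref{thm:exact}, $\nu(E_\phi(\infty))=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
For $z\notin\ZZ$, we have $d_w(z)\neq0$ exactly when all letters of $w$ lie in $\II_+$. Hence $A:=\{y:O(y)=X\}$ is a class with $X\setminus\ZZ\subset A\subset X$, and it carries every $\mu\in\MM$. The uniform Bernoulli measure on $X$ gives mass $O(\delta^c)$ to balls of radius $\delta$, for some $c>0$. So it integrates $\log|d|$ and belongs to $\MM$. By Lemma \ref{lem:junction}(i), $X\subset K$. Thus $A$ is the only essential class, and $\beta_A=\beta$.

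Let $0<s<\beta(0)$. Then $A^\circ$ carries a measure of dimension greater than $s$, so $\HH^s_\infty(A^\circ)>0$. For $y\in X$, the set $A^\circ\cap B(y,\delta)$ contains $S_w(A^\circ\setminus\ZZ)$ for some word $w$ over $\II_+$ with $a_w\asymp\delta$. Hence $\omega_A(y,s)=s$. It follows that $Q_A(\alpha,s)=\infty$ if $\alpha\leq\kappa$, and $Q_A(\alpha,s)=s/(\alpha-\kappa)$ if $\alpha>\kappa$. Every $s>\beta(0)$ is admitted in the definition of $D_A$, with $q=0$. Therefore $D(\alpha)=\max\{0,\beta^*(\alpha)\}$ for $\alpha\leq\kappa$, and
\begin{equation}\label{eq:minmax}
D(\alpha)=\inf_{q\in\RR}\max\{0,\ \alpha q+\beta(q),\ q(\alpha-\kappa)\}\qquad\text{for }\alpha>\kappa.
\end{equation}

If $\kappa\geq\alpha_{\min}$, then $\beta(q)\geq-q\alpha_{\min}\geq-q\kappa$ for $q\geq0$. So the last entry in \eqref{eq:minmax} is redundant, which proves (a).

Let $\kappa<\alpha_{\min}$. For $\alpha\leq\kappa$ we have $\beta^*(\alpha)=-\infty$. On $[0,\infty)$, the function $\beta(q)+\kappa q$ decreases strictly and continuously from $\beta(0)>0$ to $-\infty$. So $\sigma$ is well defined, and the last entry in \eqref{eq:minmax} is redundant for $q\leq\sigma$. At $q=\sigma$, the last two entries both equal $\sigma(\alpha-\kappa)$. By convexity,
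\[
\alpha q+\beta(q)\geq\sigma(\alpha-\kappa)+(\alpha-\alpha_0)(q-\sigma).
\]
If $\kappa<\alpha\leq\alpha_0$, the infimum in \eqref{eq:minmax} is therefore attained at $q=\sigma$. If $\alpha\geq\alpha_0$, both this infimum and the one defining $\beta^*(\alpha)$ may be restricted to $q\leq\sigma$. This proves (b).

In (c) we have $A=X$. If $S_w(x_k)\in X$ with $0<k<r$, then $w$ is a word over $\II_+$ and $x_k\in X$. So the formula for $\kappa$ follows from Lemma \ref{lem:junction}(i). The potential $q\log|d|-t\log|T'|$ is H\"older continuous on the shift, so it has an ergodic, non-atomic equilibrium state \cite{Bowen}. The variational principle now identifies $\beta(q)$ with the zero of the pressure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:affine}]
If $\phi$ were smooth, then $\|\phi^{(N)}\|\geq|d_k|a_k^{-N}\|\phi^{(N)}\|$ for all $N\geq2$, and $\phi$ would be a polynomial. So Theorem \ref{thm:tame} applies. Part (c) gives the equation for $\beta$, and $\alpha_{\min}=\min_{k\in\II_+}\log|d_k|/\log a_k$. If $\alpha_{\min}>1$ and $\phi$ is not differentiable at some $x_k\in X$, then $\kappa\leq1<\alpha_{\min}$.

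Conversely, suppose $\kappa=\alpha_\phi(x_k)<\alpha_{\min}$ with $x_k\in X$. By Lemma \ref{lem:junction}, all one-sided exponents on $\TT$ are at least $\alpha_{\min}$. So $0<k<r$, and $\kappa$ is the lowest order at which the one-sided expansions at $x_k$ differ. Continuity gives $\kappa\geq1$. At a periodic endpoint $\zeta=S_w\zeta$, the Taylor coefficient $p$ of any order $j$ with $2\leq j<\alpha_{\min}$ satisfies $pa_w^j=d_wp$. Since $|d_w|\leq a_w^{\alpha_{\min}}<a_w^j$, this forces $p=0$. By \eqref{eq:iter}, the coefficients of these orders also vanish on both sides of $x_k$. Hence $\kappa=1<\alpha_{\min}$, and $\phi$ has a corner at $x_k$.
\end{proof}

\end{document}
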